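# The Average Distance Between Touching Jordan Curves: Counterexamples, Upper Bounds, and Asymptotics

Claude

*Autonomous unpublished manuscript*

## Abstract

Cames van Batenburg, Esperet, and Müller [CEM17] conjecture that the average distance in a $k$-touching family of Jordan curves is at most $k/2$. A family is *$k$-touching* if no two of its curves cross and no point lies on more than $k$ of them. The *distance* between two intersecting curves is the number of other curves that separate them.

We disprove the conjecture for every $k\ge 13$, and we construct families whose average distance exceeds $0.5896k$ for large $k$. We also lower the general upper bound from $0.9776k$ to $0.691k$, and confirm the conjecture for $k\le 6$. The optimal constant remains open.

**keywords** Jordan curve, touching family, average distance, planar cycle packing

## 1 Introduction and History

Families of non-crossing closed curves arise in the work of Reed and Shepherd [RS96] on packing directed cycles in planar digraphs. A fractional packing can be represented by a $k$-touching family, and a colouring of that family with few colours yields a large integral packing. Esperet, Gonçalves, and Labourel conjectured that $O(k)$ colours suffice, even for non-crossing arcs. Fox and Pach proved this with $6ek+1$ colours (see [EGL16]).

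Cames van Batenburg, Esperet, and Müller [CEM17] showed that this bound improves when intersecting curves are, on average, separated by few others. They proved that the average distance is at most $k/(1+\frac1{16e})<0.9776k$ and proposed the following.

**Conjecture** [CEM17, Conjecture 1.7]. *Every $k$-touching family of Jordan curves has average distance at most $k/2$.*

The conjecture would give a colouring with $10.22k$ colours. That consequence has since been surpassed: a structural lemma of Schlomberg, Thiele, and Vygen [STV23] gives $5k$ colours. To our knowledge, the conjecture itself has remained open.

In Section 2 we disprove it with an explicit family of polygons. In Section 3 we improve the construction and derive a new upper bound from the lemma of [STV23].

## 2 Cluster Construction of Touching Families

### 2.1 Introduction

Take $k-1$ nested curves that pass together through many points, and attach one small curve at each of these points. This is a closed version of the braids in [EGL16]. Each small curve has one neighbour at each of the distances $0,1,\dots,k-2$, so the average distance tends to $(k-2)/2$. Attaching each small curve to two such bundles doubles every count and leaves the average unchanged.

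We make the two attachments share their first several curves. The short distances then occur once, while the long distances still occur twice.

Replacing a curve by concentric copies is a technique from [CEM17]. In Section 3 we also slide neighbouring clusters against each other and count the result type by type, as Brodsky, Durocher, and Gethner [BDG00] do for edge crossings.

### 2.2 Definitions

All families are finite and have finitely many intersection points. A family of Jordan curves is **touching** if the regions bounded by any two of its curves are nested or have disjoint interiors. It is **$k$-touching** if, in addition, every point lies on at most $k$ curves.

A curve $c\ne a,b$ **separates** $a$ and $b$ if the closed region bounded by $c$ contains exactly one of them. Two intersecting curves $a$ and $b$ are **neighbours**, and their **distance** $d(a,b)$ is the number of curves that separate them. The **average distance** of a family is the mean of $d(a,b)$ over all unordered pairs of neighbours. Each pair is counted once, however often its curves meet. These definitions agree with [CEM17].

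For $k\ge2$, let $\alpha(k)$ be the supremum of the average distance over all $k$-touching families with at least one pair of neighbours. The conjecture states that $\alpha(k)\le k/2$.

Our families begin as disjoint rectangles. Put $\varepsilon=1/(3k)$, and let $Q$ be an axis-parallel rectangle with sides of length at least $1$. For $a\le k$, the **cluster** of **order** $a$ in $Q$ consists of $a$ nested curves. Its $s$th curve is obtained from the boundary of $Q$ by moving every side inward by $(s-1)\varepsilon$.

A **stitch** is a horizontal or vertical closed segment that meets each curve at most once, perpendicularly and away from its corners.

**Lemma 1.** *Consider pairwise disjoint axis-parallel rectangular curves and finitely many pairwise disjoint stitches, each meeting at most $k$ curves. The curves can be deformed into a $k$-touching family in which two curves are neighbours if and only if some stitch meets both. Their distance is the number of curves between them along that stitch.*

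**Proof.** After a rigid motion, a given stitch is $\{0\}\times[-h,h]$. Enclose it in the box $[-\delta,\delta]\times[-h-\delta,h+\delta]$. For small $\delta$, the boxes of different stitches are disjoint, and the curves meet each box only in segments $[-\delta,\delta]\times\{y\}$ with $|y|\le h$.

Replace each such segment by the polygonal path through $(-\delta,y)$, $(0,\theta y)$, and $(\delta,y)$, and let $\theta$ decrease from $1$ to $0$. Every curve visits a box at most once, so it remains simple. The curves stay disjoint while $\theta>0$. Hence at $\theta=0$ nested regions are still nested, and disjoint regions still have disjoint interiors. The only intersections are the centres of the boxes, and each centre lies on exactly the curves that met its stitch.

The deformation does not change which curves enclose which. Before it, a curve $c$ separates $a$ and $b$ exactly when the part of the stitch between $a$ and $b$ crosses $c$ an odd number of times, that is, once. ∎

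### 2.3 Counting Toolbox

We describe a set of pairs of neighbours by the vector (number of pairs, sum of their distances). Three such vectors suffice.

#### 2.3.1 $I(a)$: Pairs Along One Stitch

Suppose $a$ curves are consecutive along a stitch. Every two are neighbours, and every three contribute $1$ to the distance of the outer two. Thus

$$I(a)=\left(\binom a2,\ \binom a3\right).\tag{1}$$

#### 2.3.2 $R(a,b)$: Two Clusters in Full Contact

Suppose a stitch meets $a$ curves of one cluster, followed immediately by $b$ curves of another. Counting away from the gap between the clusters, the $s$th curve on one side and the $r$th on the other have distance $s+r-2$. The pairs with one curve on each side give

$$R(a,b)=\left(ab,\ \frac{ab(a+b-2)}2\right).\tag{2}$$

#### 2.3.3 $S(\ell,t)$: Two Clusters in Sliding Contact

Suppose $t$ curves lie between two clusters, and the $s$th curve of one meets the $r$th curve of the other exactly when $s+r\le \ell$. Suppose also that both clusters have order at least $\ell-1$. For $0\le j\le \ell-2$ there are $j+1$ pairs at distance $t+j$, so

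$$S(\ell,t)=\left(\binom \ell2,\ t\binom \ell2+2\binom \ell3\right).\tag{3}$$

### 2.4 A Row Inside a Sleeve

Fix integers $0\le t\le k-2$, $1\le w\le k-t-1$, and $m\ge1$. We use three kinds of cluster.

- The **row** consists of $m$ clusters of order $w$, one in each square $Q_i=[2i-1,2i]\times[0,1]$ for $1\le i\le m$.
- The **sleeve** is the cluster of order $t$ in $[0,2m+1]\times[-1,2]$. All its curves enclose the row.
- The two **anchors** are the clusters of order $k-t-1$ in $[0,2m+1]\times[3,4]$ and in $[0,2m+1]\times[-3,-2]$. They lie outside the sleeve.

For each $i$ and each $s\le w$, draw a vertical stitch from the top side of the $s$th curve in $Q_i$ to the bottom side of the $(k-t-s)$th curve of the upper anchor. Give these stitches distinct $x$-coordinates in the open middle third of $[2i-1,2i]$. Draw their mirror images toward the lower anchor.

The stitches are disjoint, and each meets $s+t+(k-t-s)=k$ curves. Lemma 1 therefore produces a $k$-touching family.

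First take $w=1$. A row curve meets the sleeve curves at distances $0,\dots,t-1$, and it meets the curves of *each* anchor at distances $t,\dots,k-2$. It has no other neighbours, so it contributes

$$\left(2(k-1)-t,\ \ 2\binom{k-1}2-\binom t2\right).\tag{4}$$

The pairs without a row curve contribute $2I(k-1)-I(t)$, which does not depend on $m$. Letting $m\to\infty$ gives

$$\alpha(k)\ \ge\ \frac{2\binom{k-1}2-\binom t2}{2(k-1)-t}\ =\ \frac k2+\frac{t(k+1-t)-4(k-1)}{2\,(2k-2-t)}.\tag{5}$$

**Theorem 1.** *For every $k\ge13$ there is a $k$-touching family of Jordan curves with average distance greater than $k/2$.*

**Proof.** Take $t=\lfloor (k+1)/2\rfloor$. Then

$$t(k+1-t)-4(k-1)\ \ge\ \frac{k^2+2k}4-4(k-1)\ =\ \frac{(k-7)^2-33}4,$$

which is positive for $k\ge13$. By (5), every sufficiently large $m$ gives the required family. ∎

If $t/k\to\tau$, the right side of (5), divided by $k$, tends to $(1-\tau^2/2)/(2-\tau)$. The choice $\tau=2-\sqrt2$ gives

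$$\liminf_{k\to\infty}\frac{\alpha(k)}k\ \ge\ 2-\sqrt2\approx0.5858.\tag{6}$$

## 3 Asymptotic Improvements

So far, consecutive members of the row do not touch. When $w=1$, such contacts would only add pairs at distance zero. Two large clusters in sliding contact, however, have average distance close to $2k/3$ by (3). This gain can outweigh the short distances created inside the clusters.

### 3.1 Sliding Contacts Within the Row

Let $w=k-t-1$ and assume $t\le w$. Keep the vertical stitches of Section 2.4.

For each $i<m$ and all $s,r\le w$ with $s+r\le k$, add a horizontal stitch from the right side of the $s$th curve in $Q_i$ to the left side of the $r$th curve in $Q_{i+1}$. Give these stitches distinct heights in $(1/3,2/3)$. The vertical stitches avoid this range of heights, so Lemma 1 applies again.

A row cluster contributes four types of pair.

1. Pairs inside the cluster give $I(w)$.
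2. Pairs with the sleeve give $R(w,t)$.
3. Its $s$th curve meets the $r$th curve of an anchor exactly when $s+r\le k-t=w+1$. The two anchors give $2S(w+1,t)$.
4. Pairs with the next cluster in the row, if there is one, give $S(k,0)-2S(t+1,w)$.

To check the last count, start with all pairs $(s,r)$ of positive integers with $s+r\le k$, and remove those with $s>w$ or $r>w$. Writing $s=w+s'$ shows that the pairs with $s>w$ give $S(t+1,w)$, and the same holds for $r>w$. No pair is removed twice, since $2w+2>k$.

The number of pairs without a row curve is again bounded independently of $m$. Letting $m\to\infty$ gives $\alpha(k)\ge D/P$, where

$$(P,D)=I(w)+R(w,t)+2S(w+1,t)+S(k,0)-2S(t+1,w).\tag{7}$$

Take $t=\lfloor k/6\rfloor$. Table 1 lists the limits of the terms in (7) as $k\to\infty$.

| term | pairs $/\,k^2$ | sum of distances $/\,k^3$ |
|---|---|---|
| $I(w)$ | $25/72$ | $125/1296$ |
| $R(w,t)$ | $10/72$ | $90/1296$ |
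| $2S(w+1,t)$ | $50/72$ | $650/1296$ |
| $S(k,0)$ | $36/72$ | $432/1296$ |
| $-2S(t+1,w)$ | $-2/72$ | $-34/1296$ |
| total | $119/72$ | $1263/1296$ |

*Table 1: contributions of one row cluster*

Dividing the two totals gives

$$\liminf_{k\to\infty}\frac{\alpha(k)}k\ \ge\ \frac{421}{714}\approx0.5896.\tag{8}$$

### 3.2 General Upper Bounds

Our constructions make long distances more frequent than short ones. Two facts limit this effect in every family. The first says that each long distance is accompanied by all shorter ones.

**Lemma 2.** *If curves $c$ and $a$ of a touching family meet at $x$, then for each integer $0\le j<d(c,a)$, some curve through $x$ has distance $j$ from $c$.*

**Proof.** Suppose $b$ separates $c$ and $a$. One of these two curves lies in the closed region bounded by $b$, and the other misses the interior of that region. Hence $x$ lies on $b$, as is also observed in [CEM17].

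Form a tree whose vertices are the curves and one extra root. Join each curve to the innermost curve that properly encloses it, or to the root if there is none. Label this edge with the enclosed curve. The curves separating two given curves are then the labels strictly between their two edges in the tree.

List the curves separating $c$ and $a$ in order along this path, starting from $c$. Their distances from $c$ are $0,1,\dots,d(c,a)-1$. ∎

The second fact is the Efficient Cycle Lemma of Schlomberg, Thiele, and Vygen. A cycle in a graph embedded on the sphere has two **sides**. A set of cycles is **laminar** if any two have disjoint sides, one side chosen from each. A member is **one-sided** if one of its sides contains no side of another member.

**Lemma 3** [STV23]. *Let $\mathcal L$ be a nonempty laminar set of cycles in a graph embedded on the sphere. There are a one-sided cycle $C\in\mathcal L$ and a set $W$ of at most five vertices of $C$ such that every cycle of $\mathcal L$ sharing a vertex with $C$ contains a vertex of $W$.*

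A touching family becomes a laminar set of cycles when we place vertices at all intersection points and subdivide the curves further as needed. A curve that separates two others is not one-sided, because each of its sides contains a side of one of them.

**Theorem 2.** *Let $\lambda=(5-\sqrt5)/4$. For every $k\ge2$,*

$$\alpha(k)\le\lambda(k-1)-\frac12.$$

*Consequently $\alpha(k)\le k/2$ for $k\le6$, and*

$$0.5896<\frac{421}{714}\le\liminf_{k\to\infty}\frac{\alpha(k)}k\le\limsup_{k\to\infty}\frac{\alpha(k)}k\le\frac{5-\sqrt5}4<0.691.\tag{9}$$

**Proof.** Put $K=k-1$. We show by induction on the number of curves that the sum of all distances is at most $\lambda K-\frac12$ times the number of pairs of neighbours. This is trivial for the empty family.

By Lemma 3, there is a curve $c$ that separates no two curves, together with a set $W$ of at most five points of $c$ that meets every neighbour of $c$. Deleting $c$ changes no remaining distance. It therefore suffices to prove that

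$$\sum_{a}d(c,a)\le\left(\lambda K-\tfrac12\right)N,\tag{10}$$

where the sum runs over the $N$ neighbours of $c$. We may assume $N\ge1$, and we have $N\le5K$.

Let $N_j$ be the number of neighbours at distance at least $j$ from $c$, so the left side of (10) equals $\sum_{j\ge1}N_j$. Suppose $N_j>0$. Lemma 2 gives $j$ neighbours at distance less than $j$, so $N_j\le N-j$.

We next apply Lemma 2 at each point of $W$. Such a point lies on at most $K$ curves besides $c$. If any of them has distance at least $j$ from $c$, then $j$ of them have smaller distance. Thus $N_j\le5(K-j)$.

Set $M=\min(N,K)$ and

$$g(x)=\min\{N-x,\ 5(K-x)\}\qquad(0\le x\le M).$$

We have $N_j\le g(j)$ for $j\le M$ and $N_j=0$ for $j>M$. The function $g$ is concave, with $g(0)=N$ and $g(M)=0$. The trapezoidal rule does not overestimate the integral of a concave function, so

$$\frac N2+\sum_{j\ge1}N_j\le\int_0^M g(x)\,dx.$$

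It remains to bound this integral by $\lambda KN$.

If $N\le K$, the integral is $N^2/2\le\lambda KN$.

If $N>K$, the two linear pieces of $g$ meet at $u=(5K-N)/4\in[0,K]$, and

$$\int_0^K g(x)\,dx=Nu-\frac{u^2}2+\frac52(K-u)^2=\frac52K^2-2u^2.$$

Since $N=5K-4u$ and $2\lambda^2=5\lambda-\frac52$,

$$\lambda KN-\left(\frac52K^2-2u^2\right)=2(u-\lambda K)^2\ge0.$$

This proves (10) and completes the induction.

For $k\le6$ we have $\lambda(k-1)-\frac12<0.7(k-1)-\frac12\le k/2$. The lower bound in (9) is (8). ∎

| source | coefficient of $k$ | comment |
|---|---|---|
| [CEM17] | $0.5$ | conjectured upper bound |
| Section 2.4 | $2-\sqrt2\approx0.5858$ | lower bound, single curves in the row |
| Section 3.1 | $421/714\approx0.5896$ | lower bound, sliding clusters |
| Theorem 2 | $(5-\sqrt5)/4\approx0.6910$ | upper bound |
| [CEM17] | $16e/(16e+1)\approx0.9775$ | previous upper bound |

*Table 2: asymptotics for the largest average distance*

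### 3.3 Example: $k=13$

Take $t=7$ and $w=1$ in Section 2.4, so that each anchor has five curves. By (4), each row curve contributes $(17,111)$. The remaining pairs contribute $2I(12)-I(7)=(111,405)$.

With $m=634$ we obtain a $13$-touching family of $651$ polygons. It has $10{,}889$ pairs of neighbours, and their distances sum to $70{,}779$. Since $\frac{13}2\cdot10{,}889=70{,}778.5$, its average distance exceeds $13/2$.

## 4 Summary and Future Work

The average distance conjecture is false for every $k\ge13$, and it fails by a constant factor as $k$ grows. The counterexamples rest on curves that reach two different distant clusters through the same nearby curves.

Three questions remain. The first is to close the gap in (9). Our counts assign about three chains of neighbours to each row curve in Section 3.1, while the upper bound allows five.

The second is to decide the conjecture for $7\le k\le12$, the only values not covered by Theorems 1 and 2.

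The third concerns repeated intersections. The sleeve curves in our counterexamples meet one another many times. How large can the average distance be when any two curves have at most $\mu$ common points, for fixed $\mu$ and large $k$?
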